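\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\cC}{{\mathcal C}}\nc{\cE}{{\mathcal E}}\nc{\cG}{{\mathcal G}}
\nc{\cH}{{\mathcal H}}\nc{\cM}{{\mathcal M}}\nc{\cO}{{\mathcal O}}
\nc{\cR}{{\mathcal R}}\nc{\cX}{{\mathcal X}}\nc{\cY}{{\mathcal Y}}
\nc{\cZ}{{\mathcal Z}}
\nc{\bC}{{\mathbb C}}\nc{\bP}{{\mathbb P}}\nc{\bQ}{{\mathbb Q}}
\nc{\bZ}{{\mathbb Z}}
\nc{\Pic}{\operatorname{Pic}}\nc{\kod}{\operatorname{kod}}
\nc{\id}{\operatorname{id}}\nc{\ctr}{\mathbin{\lrcorner}}

\title[Rational maps from a product with a very general curve]
{On rational maps from the product of a very general curve and an
arbitrary variety}
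\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Y$ be any smooth projective variety and let $C$ be a very general
curve of genus $g\geq 3$. We prove that a dominant rational map from
$C\times Y$ to a variety with a good minimal model either factors through
$Y$, or is the product of the identity of $C$ and a map from $Y$. The bound
on $g$ is sharp. Lee and Pirola obtained the case where $g\geq 7$ and $Y$ is
a very general curve of genus $\geq 3$. For targets of general type it is
enough that $C$ be general.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ and $D$ be very general curves of genus $g_C\geq 7$ and $g_D\geq 3$.
Lee and Pirola \cite{LP} proved that every proper subfield of
$\bC(C\times D)$ of transcendence degree two over $\bC$ is the function field
of a ruled surface. In other words, a dominant rational map from $C\times D$
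to a non-ruled surface is birational. Targets of general type had been
treated by Bastianelli and Pirola \cite{BP} for $g_C\geq 7$ and $g_D\geq 2$.
Both proofs reduce to surfaces with $p_g=q=0$ and then count their moduli.
This is the source of the bound $g_C\geq 7$, and it ties the method to
surfaces. The degrees of maps to surfaces with $p_g=q=0$ were later studied
by Chen and Martin \cite{CMa}.

Here we lower the bound on the genus of $C$ to the optimal one, and we
replace $D$ by an arbitrary variety $Y$ of any dimension. We say that $C$ is
\emph{very general with respect to $Y$} if $Y$ is defined over a countable
algebraically closed field $k\subset\bC$ such that the point $[C]\in M_g$ lies
on no proper subvariety defined over $k$. A variety \emph{has a good minimal
model} if it is birational to a projective variety with terminal
singularities and semiample canonical divisor. We prove the following.

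\begin{theorem}\label{intro}
{\rm ($=$Theorem \ref{main})}
Let $Y$ be a smooth projective variety, and let $C$ be a curve of genus
$g\geq 3$ which is very general with respect to $Y$. Let
$f:C\times Y\dashrightarrow X$ be a dominant rational map, where $X$ has a
good minimal model. Then there is a dominant rational map
$f':Y\dashrightarrow Y'$ such that, up to birational equivalence of $X$,
either
\begin{enumerate}
\item $X=Y'$ and $f(x,y)=f'(y)$, or
\item $X=C\times Y'$ and $f(x,y)=(x,f'(y))$.
\end{enumerate}
\end{theorem}

Good minimal models exist for non-uniruled varieties of dimension $\leq 3$,
and more generally when $\dim X-\kod(X)\leq 3$ (see \cite[Section 3]{Fu}).
Their existence for all non-uniruled varieties is announced in the recent
preprints \cite{OA,LA}. Granting this, the hypothesis on $X$ says exactly that
$X$ is not uniruled. We do not use these preprints. When $Y$ is a curve the
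theorem reads as follows.

\begin{corollary}
Let $D$ be any smooth projective curve, and let $C$ be a curve of genus
$\geq 3$, very general with respect to $D$. Every dominant rational map from
$C\times D$ to a non-ruled surface is birationally equivalent to
$\id\times f':C\times D\to C\times D'$ for a covering $f':D\to D'$. If
$g_D\geq 2$ and the Jacobian of $D$ is simple, the map is birational.
\end{corollary}

Theorem \ref{intro} fails for $g=2$. Indeed, if $D$ is hyperelliptic, the
quotient of $C\times D$ by the product of the hyperelliptic involutions is a
regular surface of general type. We do not classify the maps in that case.
The symmetric product of $C$ shows that $C$ has to be chosen after $Y$.

The essential case is that of a map $f$ of finite degree $d$. As in
\cite{CMa}, we project the fibers of $f$ to $C$ and obtain a map
$X\dashrightarrow\Pic^d(C)$. The problem is to show that it is not constant.
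Suppose that it has constant value $L$. When $C$ varies, $L$ is defined only
over a ramified covering of $M_g$, so the known Franchetta theorems do not
apply. Using a pluricanonical form of $X$, we show that the infinitesimal
invariant of $L$ nevertheless has no poles along the ramification, and we
deduce that $L^{2g-2}\otimes\omega_C^{-d}$ is torsion (Theorem \ref{tor}).
This forces the pluricanonical systems of $X$ to be constant along a boundary
stratum of $\overline M_g$, which contradicts positivity theorems of Kawamata
and Fujino.

In the last section we pass from very general to general curves.

\begin{theorem}
{\rm (see Theorem \ref{open})}
Given $Y$ and $g\geq 3$, there is a dense Zariski open subset of $M_g$ on
which the conclusion of Theorem \ref{intro} holds for all $X$ of general
type.
\end{theorem}

The same holds when $Y$ moves in a family. This proves the conjecture stated
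in the introduction of \cite{BP} for all pairs of genera other than $(2,2)$.

Varieties are irreducible and defined over $\bC$. We write
$\cM_g\subset\overline{\cM}_g$ for the moduli stacks of smooth and stable
curves, and $M_g\subset\overline M_g$ for their coarse spaces. The symbol
$\ctr$ denotes contraction. Throughout, $g\geq 3$.

\section{Coverings of the product}

In this section $\cC\to B$ is a smooth family of curves of genus $g$ whose
classifying map $B\to\cM_g$ is \'etale. Thus $T_bB=H^1(C_b,T_{C_b})$, and the
monodromy group has finite index in ${\rm Sp}_{2g}(\bZ)$. By
\emph{changing $B$} we mean replacing it by a variety \'etale over it.

\subsection{Schiffer variations and torsion line bundles}
We begin with a criterion for a line bundle on $\cC$ to be proportional to
the canonical bundle. It is phrased in terms of Griffiths' infinitesimal
invariant (see \cite[Chapter 7]{Vo}), evaluated on Schiffer variations as in
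\cite{CP}. The use of Teichm\"uller curves is suggested by the work of
M\"oller \cite{Mo} and of Chen and M\"oller \cite{CMo}.

Let $\cH_B$ be the variety of triples $(b,\alpha,p)$, where
$\alpha\in H^0(\omega_{C_b})$ has only simple zeros and $p$ is one of them. It
is open in a vector bundle over $\cC$. Hence it is irreducible, and so are
its fibers over $B$.

Given $(b,\alpha,p)$, choose a coordinate $z$ at $p$ with $\alpha=d(z^2)$. For
small $s$, remove a small disc around $p$ and glue in a disc with coordinate
$z_s$ by the rule $z_s^2=z^2+s$. The form $\alpha$ extends to a form
$\alpha_s$ on the new curve, and the periods of $\alpha_s$ do not depend on
$s$. Let $\eta=\eta_{\alpha,p}\in T_bB$ be the tangent vector of this
deformation. The product structure outside the disc gives a lift $v$ of
$\eta$. It is the unique rational section of $T_\cC|_{C_b}$ such that
\begin{equation}\label{v}
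v \text{ is regular outside } p,\qquad v-1/\alpha \text{ is regular at } p.
\end{equation}
Up to a universal constant, $\eta_{\alpha,p}$ is the functional
$q\mapsto{\rm Res}_p(q/\alpha)$ on $H^0(\omega_{C_b}^2)$. So it is a Schiffer
variation at $p$, and the residue theorem gives
\begin{equation}\label{res}
\sum_{\alpha(p)=0}\eta_{\alpha,p}=0 .
\end{equation}
The cup product $H^{1,0}(C_b)\to H^{0,1}(C_b)$ with a Schiffer variation at
$p$ has kernel $H^0(\omega_{C_b}(-p))$. Its image is the line given by the
point $p$ of the canonical curve.

For a local section $\sigma$ of $\cC\to B$ we set
\[
\Psi_\sigma(b,\alpha,p)=\alpha\bigl(\sigma_*\eta-v(\sigma(b))\bigr).
\]
By (\ref{v}) this is holomorphic also where $\sigma(b)=p$. We extend the
definition linearly to divisors $\nu=\sum n_i\sigma_i$. Suppose that $\nu$ has
degree zero. Let $\tilde\nu$ be a local holomorphic lift to $H^1(C_b,\bC)$ of
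its class in the Jacobian, so that the cup product
$\langle\tilde\nu,\alpha\rangle$ is the integral of $\alpha$ over a chain with
boundary $\nu$. Differentiating $\langle\tilde\nu,\alpha_s\rangle$ we find
\begin{equation}\label{inv}
\Psi_\nu(b,\alpha,p)=\langle\nabla_{\eta_{\alpha,p}}\tilde\nu,\alpha\rangle ,
\end{equation}
where $\nabla$ is the Gauss--Manin connection. In particular $\Psi_\nu=0$ if
$\nu$ is principal on every fiber. A line bundle $L$ on $\cC$ is, \'etale
locally on $B$, given by a combination of sections. It therefore defines a
regular function $\Psi_L$ on $\cH_B$. This function is additive in $L$ and
invariant under rescaling of $\alpha$.

\begin{definition}
An \emph{arc} is a pointed smooth curve $(T,0)$ with a morphism
$T\setminus\{0\}\to B$ such that the induced family extends to a stable family
$\cC_T\to T$. It is \emph{interior} if the central fiber $C_0$ is smooth. In
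that case $\cH_T$ is defined as above, and its central fiber $\cH_0$ is an
irreducible divisor. We call $L$ \emph{bounded} if, for every interior arc,
the pull-back of $\Psi_L$ has no pole along $\cH_0$.
\end{definition}

The bundle $\omega_{\cC/B}$ is bounded, since it is defined on the Kuranishi
family of every smooth curve.

Let $\overline{\cH}$ be the stack of triples $(C,\alpha,p)$, where $C$ is a
stable curve, $\alpha\in H^0(\omega_C)$ has a zero scheme consisting of $2g-2$
distinct smooth points, and $p$ is one of these points. It is \'etale over the
Hodge bundle, hence smooth over $\overline{\cM}_g$, and it is irreducible.

\begin{lemma}\label{const}
A regular function $\phi$ on $\overline{\cH}$ which is invariant under
rescaling of $\alpha$ is constant.
\end{lemma}
\begin{proof}
Where $C$ is smooth, the periods $z=(z_1,\dots,z_{4g-3})$ of $\alpha$ on a basis
of $H_1(C,\{\alpha=0\};\bZ)$ are local coordinates (see \cite{Zo}). Consider a
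point $z=a+ib$ with rational vectors $a,b$. After rescaling, $a$ and $b$ are
integral. Integration of $\alpha$ from $p$ then gives a covering
$C\to\bC/(\bZ+i\bZ)$ branched only over the origin.

Deforming the elliptic curve produces the path $\tau\mapsto a+\tau b$. This
path belongs to a family of admissible coverings of stable $1$-pointed curves
of genus one, parametrized by a complete irreducible curve. On every member,
singular or not, the pull-back of a generator of the dualizing sheaf vanishes
exactly at the $2g-2$ simple ramification points over the marked point. After
stabilization we get a complete curve in $\overline{\cH}/\bC^*$, on which
$\phi$ must be constant.

Thus $d\phi$ kills both $b$ and $z$ at our point, that is,
$\sum\bar z_j\,\partial\phi/\partial z_j=0$. Such points are dense, so the
equation holds identically. Applying $\partial/\partial\bar z_j$ gives
$\partial\phi/\partial z_j=0$.
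\end{proof}

\begin{proposition}\label{crit}
Let $L$ be a bounded line bundle of degree $d$ on the fibers. Then a positive
power of $\nu=L^{2g-2}\otimes\omega_{\cC/B}^{-d}$ is trivial on the fibers.
\end{proposition}
\begin{proof}
The bundle $\nu$ is bounded. Changing $B$, we may assume that
$\nu=\cO(\sum n_i\sigma_i)$ and that $B$ is a finite Galois covering of an open
subset of $\cM_g$. Let $\phi$ be an elementary symmetric function of the
Galois conjugates of $\Psi_\nu$. It is a rational function on
$\overline{\cH}$, and each of its polar divisors dominates a divisor of
$\overline{\cM}_g$. Boundedness, applied to the lifts of a general transversal
curve, excludes the divisors which meet $\cM_g$.

Now take a general point of a boundary divisor $\{t=0\}$. Locally $B$ is given
by $t=u^e$, and the $\sigma_i$ extend across $u=0$. The surgery defining
$\eta$ and $v$ makes sense on $\overline{\cH}$ and leaves the node untouched.
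So $\eta$ and $v$ extend holomorphically to the boundary, and $\eta(t)$ is
divisible by $t$. Hence $\eta$ lifts to the covering, with $\eta(u)$ divisible
by $u$. This shows that $\Psi_{\sigma_i}$ is holomorphic if $\sigma_i$ avoids
the node. Otherwise write the family near the node as $xy=t$, and
$\alpha=\varphi\,dx/x$ with $\varphi$ holomorphic. From
$y\,v(x)+x\,v(y)=\eta(t)$ we see that $v(x)/x$ is holomorphic. Moreover
$x\circ\sigma_i$ is a unit times a power of $u$. Thus
\[
\Psi_{\sigma_i}=(\varphi\circ\sigma_i)
\Bigl(\frac{\eta(x\circ\sigma_i)}{x\circ\sigma_i}
-\frac{v(x)}{x}\circ\sigma_i\Bigr)
\]
is again holomorphic. We conclude that $\phi$ is regular, hence constant by
Lemma \ref{const}. So $\Psi_\nu$ takes finitely many values, and it is constant
because $\cH_B$ is irreducible. By (\ref{res}) and (\ref{inv}), $\Psi_\nu=0$.

Regard $\Theta(\alpha)=\langle\nabla\tilde\nu,\alpha\rangle$ as an element of
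$T_b^*B=H^0(\omega^2_{C_b})$. We have shown that it is divisible by $\alpha$
when $\alpha$ has simple zeros, and by continuity this holds for all
$\alpha\neq0$. The quotient is a holomorphic function of
$[\alpha]\in\bP^{g-1}$. Hence $\Theta(\alpha)=\alpha\beta$, where $\beta$ is a
local section of the Hodge bundle. Adding a section $\beta'$ of the Hodge
bundle to $\tilde\nu$ changes $\Theta(\alpha)$ by a fixed nonzero multiple of
$\alpha\beta'$. So there is a lift with $\Theta=0$, unique up to integral
classes.

For this lift $\nabla\tilde\nu$ has values in $H^{1,0}$, and the flatness of
$\nabla$ gives
$\eta\cdot\nabla_{\eta'}\tilde\nu=\eta'\cdot\nabla_\eta\tilde\nu$ in $H^{0,1}$.
Let $\eta,\eta'$ be Schiffer variations at general points $p,p'$. The two
sides lie on different lines, so both vanish. Then the form
$\nabla_{\eta'}\tilde\nu$ vanishes at a general point $p$, so it is zero.
Schiffer variations span $T_bB$, and therefore $\tilde\nu$ is flat. By
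uniqueness, $(\gamma-1)\tilde\nu$ is integral for every monodromy
transformation $\gamma$. The monodromy has no nonzero invariant vector, so
$\tilde\nu$ is rational.
\end{proof}

\subsection{Hodge structure on a covering of $C\times Y$}\label{cover}
Let $Y$ be a smooth projective variety of dimension $n-1$. Let $\cX\to B$ be
a smooth projective family of $n$-dimensional varieties of Kodaira dimension
$\geq0$, and let
\[
f:\cC\times Y\dashrightarrow\cX
\]
be a rational map over $B$ which is dominant of degree $d$ on every fiber.
Changing $B$, we choose a relative $m$-canonical form $\xi$ on $\cX$ which is
nonzero on every fiber. We take the Galois closure of $f$, extract an $m$-th
root of $\xi$, resolve, and change $B$ again. This gives a smooth projective
family $\cZ\to B$ with connected fibers, morphisms
\[
q_i=(x_i,y_i):\cZ\to\cC\times Y\qquad(1\leq i\leq d)
\]
which are generically finite on every fiber, and a relative $n$-form $\theta$
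on $\cZ$, with the following properties. For general $z\in Z_b$ the points
$q_1(z),\dots,q_d(z)$ form a fiber of $f$, and $\theta^m=q_i^*f^*\xi$ for all
$i$. Since $f^*\xi$ is regular and $\cZ$ is normal,
\begin{equation}\label{key}
\theta\text{ is a regular section of the line bundle }
q_i^*\omega_{\cC\times Y/B},\text{ for every }i.
\end{equation}

Fix $b$, and write $C=C_b$ and $Z=Z_b$. For $\alpha\in H^{1,0}(C)$ we put
\[
W_\alpha=\sum_{i=1}^d x_i^*\alpha\wedge H^{n-1,0}(Z)\subset H^{n,0}(Z).
\]
Let $\theta_\alpha$ be the orthogonal projection of $\theta$ to $W_\alpha$ for
the Hodge inner product $(\ ,\ )$. The next lemma says that $\theta$ cannot be
close to two of these subspaces at once. As in \cite[Section 2.1]{LP}, the
proof separates the factors of a tensor product by infinitesimal
deformations. The use of (\ref{key}) follows an idea of Viehweg and Zuo
\cite{VZ}.

\begin{lemma}\label{hodge}
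If $\|\alpha\|=\|\alpha'\|=1$, then
$|(\theta_\alpha,\theta_{\alpha'})|\leq|(\alpha,\alpha')|\,\|\theta\|^2$.
\end{lemma}
\begin{proof}
We write $\eta\,\cdot$ for the infinitesimal variation of Hodge structure in
the direction $\eta\in T_bB$. The differential of $q_1$ sends the
Kodaira--Spencer class of $Z$ to $q_1^*\eta\in H^1(Z,q_1^*T_{C\times Y})$. By
(\ref{key}), $\eta\cdot\eta\cdot\theta$ is then obtained by contracting
$\theta$ with the pull-back of
$\eta\wedge\eta\in H^2(C\times Y,\wedge^2T_{C\times Y})$. This class vanishes
because $\eta$ comes from a curve. Hence
\begin{equation}\label{yuk}
\eta\cdot\eta\cdot\theta=0\quad\text{for all }\eta .
\end{equation}

Set $H=H^{n-1}(Z)^{\oplus d}$ and consider
\[
\Phi:H^1(C)\otimes H\to H^n(Z),\qquad
\alpha\otimes(\tau_i)\mapsto\sum x_i^*\alpha\wedge\tau_i .
\]
It is a morphism of polarized variations of Hodge structure over $B$. So is
its adjoint $\Phi^*$, which is also its adjoint for the Hodge inner products.
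Both commute with every $\eta$.

Let $U\subset H^{n-1,0}$ be the subspace killed by all $\eta$, and let
$N=H^{1,0}(C)\otimes U$. We claim that
\[
N=\{e\in H^{1,0}(C)\otimes H^{n-1,0}:\ \eta\cdot\eta\cdot e=0
\text{ for all }\eta\}.
\]
The inclusion $\subset$ is clear. Conversely, the component of
$\eta\cdot\eta\cdot e$ in $H^{0,1}(C)\otimes H^{n-2,1}$ is
$2(\eta\otimes\eta)e$. For general $\eta$ the map
$H^{1,0}(C)\to H^{0,1}(C)$ is bijective, as one sees from a sum of $g$ general
Schiffer variations. So $(1\otimes\eta)e=0$ for general $\eta$, hence for all
$\eta$. This proves the claim.

By the claim and (\ref{yuk}) we have $\Phi^*\theta\in N$ and
$\Phi^*\Phi(N)\subset N$. It follows that $\Phi(H^{1,0}(C)\otimes U^\perp)$ is
orthogonal both to $\theta$ and to $\Phi(N)$. Therefore
$\theta_\alpha=\Phi(\alpha\otimes u)$ and
$\theta_{\alpha'}=\Phi(\alpha'\otimes u')$ for some $u,u'\in U$.

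The operator $\Phi^*\Phi$ also preserves $H^0(\omega_C(-p))\otimes U$, which is
the kernel on $N$ of the Schiffer variation at $p$. An endomorphism of
$H^{1,0}(C)$ preserving all the hyperplanes $H^0(\omega_C(-p))$ is a scalar,
because the canonical curve is irreducible and nondegenerate. Thus
$\Phi^*\Phi|_N=1\otimes A$, with $A$ positive semidefinite. We obtain
\[
|(\theta_\alpha,\theta_{\alpha'})|=|(\alpha,\alpha')|\,|(Au,u')|
\leq|(\alpha,\alpha')|\,\|\theta_\alpha\|\,\|\theta_{\alpha'}\|,
\]
and the lemma follows.
\end{proof}

\subsection{The sum of a fiber}
We keep the notation of Subsection \ref{cover}, and consider the following
condition:
\begin{equation}\tag{$*$}
\begin{array}{c}
\text{there is a line bundle $L$ on $\cC$ such that}\\
x_1(z)+\dots+x_d(z)\in|L_b|\ \text{ for all $b\in B$ and $z\in Z_b$.}
\end{array}
\end{equation}

\begin{theorem}\label{tor}
If $(*)$ holds, then a positive power of
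$L^{2g-2}\otimes\omega_{\cC/B}^{-d}$ is trivial on the fibers.
\end{theorem}
\begin{proof}
By Proposition \ref{crit} it is enough to show that $L$ is bounded.

We first compute $\Psi_L$ at a point $(b,\alpha,p)$. Let $v_i$ be the rational
section of $T_\cZ|_{Z_b}$ such that $dq_i(v_i)=(v,0)$. It is a lift of $\eta$.
Through a general point of $Z_b$ choose a local section $\sigma$ of
$\cZ\to B$ with $\sigma_*\eta=v_1$. By $(*)$, the sum of the sections
$x_i\circ\sigma$ represents $L$. Hence
$\Psi_L=\sum_i(x_i^*\alpha)(v_1-v_i)$, and so
\begin{equation}\label{psi}
\Psi_L\,\theta=\sum_i x_i^*\alpha\wedge\tau_i,
\qquad\text{where }\tau_i=(v_1-v_i)\ctr\theta .
\end{equation}

Next we find the poles of $\tau_i$. Near $x_i^{-1}(p)$, let $\epsilon_i$ be the
contraction of $\theta$ with the meromorphic section $(1/\alpha,0)$ of
$q_i^*T_{C_b\times Y}$. By (\ref{key}) its poles are bounded by the divisor
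$x_i^*p$. Let $[\epsilon_i]$ be its polar part, extended by zero away from
$x_i^{-1}(p)$. If $\zeta$ is a local holomorphic lift of $\eta$ to
$T_\cZ|_{Z_b}$, then $dq_i(v_i-\zeta)=(v,0)-dq_i(\zeta)$. By (\ref{v}) and
(\ref{key}), the form $(v_i-\zeta)\ctr\theta$ has polar part $[\epsilon_i]$.
Therefore $\tau_i$ has polar part $[\epsilon_1]-[\epsilon_i]$.

Now suppose that $\Psi_L$ has a pole along $\cH_0$ for some interior arc
$(T,0)$, with local parameter $t$. We may shrink $T$ and make finite base
changes. By semistable reduction, the pull-back of $\cZ$ extends to a
semistable projective family $\pi:\cZ_T\to T$ on which all the $q_i$ are
morphisms to $\cC_T\times Y$. We multiply $\theta$ by a power of $t$ so that
$f^*\xi$ extends to $\cC_T\times Y$ and is nonzero on $C_0\times Y$. Then
(\ref{key}) holds on all of $\cZ_T$. Moreover $\|\theta_t\|^2$ is a constant
multiple of $\int_{C_t\times Y}|f^*\xi|^{2/m}$, so it has a finite positive
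limit as $t\to0$.

Choose a local section $(\alpha_t,p_t)$ of $\cH_T$ through a general point of
$\cH_0$. Along it $|\Psi_L|\geq c/|t|$ for some $c>0$. Since $p_0$ is general,
the divisor $D=\sum x_i^*p$ on $\cZ_T$ contains no component of $Z_0$. Write
$\Omega^j=\Omega^j_{\cZ_T/T}(\log Z_0)$. The definition of $[\epsilon_i]$ makes
sense on $\cZ_T$, and gives a section of $\Omega^{n-1}(D)/\Omega^{n-1}$.

By Steenbrink's theorem \cite[Theorem 2.11]{St}, the sheaves
$R^l\pi_*\Omega^j$ are locally free and commute with base change. The
coboundary of $[\epsilon_1]-[\epsilon_i]$ is a section of
$R^1\pi_*\Omega^{n-1}$. It vanishes at every $t\neq0$ because of the existence
of $\tau_i$, so it is zero. Thus, near $Z_0$, there is a section $\tau_i'$ of
$\Omega^{n-1}(D)$ with polar part $[\epsilon_1]-[\epsilon_i]$. Put
$\rho=\sum x_i^*\alpha\wedge\tau'_i$. For $t\neq0$ the forms $\tau_i-\tau_i'$
are holomorphic on $Z_t$, and (\ref{psi}) gives
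\[
\Psi_L\,\theta_t-\rho_t\in W_{\alpha_t}.
\]
In particular $\rho_t$ is holomorphic for $t\neq0$. Since $D$ has no vertical
component, $\rho$ is a regular section of $\Omega^n$. The usual estimate in
semistable coordinates gives $\|\rho_t\|^2=O(|\log|t||^n)$. Consequently
\[
\|\theta_t-\theta_{\alpha_t}\|\leq\|\rho_t\|/|\Psi_L|\longrightarrow0 .
\]

Apply this to two sections such that $\alpha_0$ and $\alpha'_0$ are not
proportional. In the limit, Lemma \ref{hodge} gives
$\|\alpha_0\|\,\|\alpha_0'\|\leq|(\alpha_0,\alpha'_0)|$, a contradiction.
\end{proof}

\section{Dominant rational maps}

\subsection{Pluricanonical forms at the boundary}
Let $f:\cC\times Y\dashrightarrow\cX$ be as in Subsection \ref{cover}, and
assume that the geometric generic fiber of $\cX$ has a good minimal model. We
will show that $(*)$ is impossible.

We use three known results. Let $h:\mathcal V\to S$ be a surjective morphism
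of projective varieties with connected fibers, with $S$ smooth, and put
$\cG_m=h_*\omega^m_{\mathcal V/S}$.
\begin{enumerate}
\item[(a)] If $\mathcal V$ is smooth, $\cG_m$ is weakly positive. In particular
its determinant is pseudoeffective (Viehweg \cite[Theorem III]{Vi}).
\item[(b)] If $\mathcal V$ is smooth and the geometric generic fiber has a good
minimal model, then for some $m$ the Iitaka dimension of $\det\cG_m$ is at
least the variation ${\rm Var}(h)$ (Kawamata \cite[Theorem 1.1]{Ka}).
\item[(c)] After a generically finite base change, $h$ has a weakly semistable
model over a smooth projective base \cite{AK}. Such a model is toroidal and
has reduced fibers. If the geometric generic fiber has a good minimal model,
the sheaves $\cG_m$ of this model are locally free and nef (Fujino
\cite[Theorem 1.6 and its proof in Sections 4, 5]{Fu}).
\end{enumerate}

We also need the weight of a form (compare \cite{MN}). If $\Xi$ is a rational
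$m$-canonical form on a variety and $w$ is a divisorial valuation, put
$a_\Xi(w)={\rm ord}_w(\Xi)+m$. If $w'$ lies over $w$ in a finite extension of
the function field, with ramification index $e$, the Hurwitz formula gives
\begin{equation}\label{wt}
a_\Xi(w')=e\,a_\Xi(w).
\end{equation}

The first lemma is a classical deformation count.

\begin{lemma}\label{var}
The family $\cX\to B$ has positive variation.
\end{lemma}
\begin{proof}
Otherwise, changing $B$, we get a rational map from $\cC\times Y$ to a fixed
smooth projective variety $X_0$ with $\kod(X_0)\geq0$, which is dominant and
generically finite on each $C_b\times Y$. For general $(b,y)$ it is regular
along $C_b\times\{y\}$, and it restricts to a morphism $u:C_b\to X_0$. This
morphism extends to all deformations of $C_b$, so
$H^1(T_{C_b})\to H^1(u^*T_{X_0})$ is zero.

Let $Q$ be the quotient of $u^*T_{X_0}$ by the saturation of
$T_yY\otimes\cO_{C_b}$. It is a line bundle with
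$\deg Q\leq-\deg u^*K_{X_0}\leq0$, so $H^1(Q)\neq0$. But $T_{C_b}\to Q$ is
nonzero, hence surjective on $H^1$. This is a contradiction.
\end{proof}

Some finite covering of $\overline M_g$ carries a family of stable curves
inducing the covering map \cite[Chapter XII]{ACG}. Changing $B$, we may
therefore assume that $B$ is open in a normal projective variety $M$, finite
and Galois over $\overline M_g$, and that $\cC$ extends to a stable family
$\pi:\cC_M\to M$.

\begin{lemma}\label{nef}
For some $m$, the spaces $f^*H^0(X_b,mK_{X_b})$, for general $b$, extend to a
subbundle $\cR$ of
\[
\cE=\pi_*\omega^m_{\cC_M/M}\otimes H^0(Y,mK_Y)
\]
on $M$. The line bundle $\det\cR$ is nef and has positive Iitaka dimension.
\end{lemma}
\begin{proof}
Let $M_1\to M$ be a resolution, and take a smooth projective model of $\cX$
over $M_1$. By (b) and Lemma \ref{var}, there is $m$ such that the determinant
$\Lambda_1$ of its sheaf $\cG_m$ has positive Iitaka dimension. Let $r$ be the
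rank of $\cG_m$. Pulling back forms gives an injection
$\Lambda_1\to\wedge^r\cE$ on $M_1$.

Our spaces define a rational section of the Grassmann bundle
${\rm Gr}(r,\cE)$. Choose a generically finite $M_2\to M_1$, with $M_2$ smooth
and projective, such that this section becomes a morphism and $\cX$ has a
weakly semistable model $\cX_2\to M_2$. We obtain a subbundle $\cR_2$ of $\cE$
on $M_2$. Its determinant contains the pull-back of $\Lambda_1$, so it has
positive Iitaka dimension.

Let $\Delta\subset M_2$ be a prime divisor, and let $\mu$ be a rational top form
on $M_2$ with a simple pole along $\Delta$. Over the generic point of $\Delta$,
both $\cX_2$ and $\cC_{M_2}\times Y$ have a reduced fiber, with which they form
a log canonical pair. So, on either family, an $m$-canonical form $\xi$ on the
generic fiber is regular over the generic point of $\Delta$ if and only if
$a_{\xi\otimes\mu^m}(w)\geq0$ for all divisorial $w$ with center $\Delta$ on
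$M_2$. By (\ref{wt}), this condition holds for $\xi$ if and only if it holds
for $f^*\xi$. Thus $\cR_2$ agrees in codimension one with the sheaf $\cG_m$ of
$\cX_2$, and $\det\cR_2$ is nef by (c).

On a curve contracted by $M_2\to M$ the bundle $\cE$ is trivial. Its subbundle
$\cR_2$ has nonnegative degree there, so it is constant. Hence the image of
$M_2$ in ${\rm Gr}(r,\cE)$ is finite and birational over $M$. As $M$ is normal,
this image is a section. It defines $\cR$, and $\cR_2$ is the pull-back of
$\cR$.
\end{proof}

\begin{lemma}\label{inj}
Assume $(*)$. Let $b\in M$ be a point with $C_b=P\cup C'$, where
$P\cong\bP^1$, the curve $C'$ is smooth of genus $g-2$, and $P\cap C'$ consists
of three points. Then the restriction map
\[
\cR_b\to H^0(P,\omega^m_{C_b}|_P)\otimes H^0(Y,mK_Y)
\]
is injective.
\end{lemma}
\begin{proof}
By Theorem \ref{tor} there is $N>0$ such that
$L^{N(2g-2)}\otimes\omega_{\cC/B}^{-Nd}$ is trivial on the fibers. In the
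deformation space of $C_b$ choose a general algebraic curve along which the
smoothing parameters of the nodes vanish to orders $Nd,1,1$. After a finite
base change it lifts to an arc $(T,0)\to(M,b)$. The nodes of $C_b$ have local
equations $xy=t^{\ell_j}$ in $\cC_T$, with
\begin{equation}\label{len}
\ell_1/\ell_2=Nd.
\end{equation}

Suppose that a nonzero element of $\cR_b$ vanishes on $P\times Y$. Extend it to
a section $f^*\xi$ of $\cR$ over $T$, and put $\Xi=\xi\otimes(dt/t)^m$. Write
$\mathcal V=\cC_T\times Y$ and $V_0=C_b\times Y$. The pair $(\mathcal V,V_0)$ is
log canonical, and $f^*\Xi$ is a regular section of $m(K_{\mathcal V}+V_0)$. Its
zero divisor $G$ contains $P\times Y$ but not $C'\times Y$. For a divisorial
valuation $w$ centered in $V_0$ we have
\[
a_{f^*\Xi}(w)=mA(w)+w(G),
\]
where $A(w)\geq0$ is the log discrepancy for $(\mathcal V,V_0)$. If this weight
is zero, the center of $w$ is not contained in $P\times Y$. Outside
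$P\times Y$ both $\mathcal V$ and $V_0$ are smooth, so $A(w)=0$ forces $w$ to be
the valuation $w_0$ of the divisor $C'\times Y$. Thus $w_0$ is the only
valuation over $t=0$ of weight zero. By (\ref{wt}), it is the only extension
of its restriction to the function field of $\cX\times_B(T\setminus\{0\})$.

Extend $w_0$, through $q_1$, to the function field of
$\cZ\times_B(T\setminus\{0\})$, and let $O$ be the resulting discrete valuation
ring. By what we have just proved, $O$ induces $w_0$ through every $q_i$. So
the $x_i$ define sections of the stable curve $\cC_O$ which meet the closed
fiber in $C'\setminus P$. The line bundle
\[
\cO\bigl(N(2g-2)(x_1+\dots+x_d)\bigr)\otimes\omega_{\cC_O/O}^{-Nd}
\]
has degree $-Nd$ on $P$, and it is trivial on the generic fiber. It is
therefore of the form $\cO(cP)$, where $cP$ is a Cartier divisor. Let $e$ be
the valuation of $t$ in $O$. The Cartier condition says that the numbers
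$n_j=c/(e\ell_j)$ are integers, and the degree of $\cO(cP)$ on $P$ is
$-(n_1+n_2+n_3)$. Hence the $n_j$ are positive integers with sum $Nd$. Then
$\ell_1/\ell_2=n_2/n_1<Nd$, which contradicts (\ref{len}).
\end{proof}

\begin{proposition}\label{nostar}
Condition $(*)$ does not hold.
\end{proposition}
\begin{proof}
The sum of the Galois conjugates of $\det\cR$ is the pull-back of a
$\bQ$-divisor class $\Lambda$ on $\overline M_g$ of positive Iitaka dimension.
By \cite{AC} we can write $\Lambda=a\lambda-\sum b_i\delta_i$ in terms of the
Hodge class and the boundary classes.

Assume $(*)$, and put $g'=g-2\geq1$. Take a family of stable $3$-pointed curves
of genus $g'$, with smooth general member, over a complete curve $\Gamma$.
Attach a fixed $3$-pointed line $P$ at the marked points. Consider any lift to
$M$ of a finite covering of $\Gamma$. After a further finite covering, the
family induced from $M$ is the one just constructed. By Lemma \ref{inj},
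restriction to $P\times Y$ is a generically injective map from $\cR$ to a
trivial bundle on this curve. So $\det\cR$ has degree $\leq0$ on it, and the
degree is zero by Lemma \ref{nef}. It follows that $\Lambda\cdot\Gamma=0$.

We use two such families. In neither of them does a separating node occur, so
$\delta_i\cdot\Gamma=0$ for $i>0$. First fix a smooth curve and two of the
marked points, and let the third point move. The three sections have
self-intersections $-2g',-1,-1$, and two fibers acquire an extra node. Thus
$\lambda\cdot\Gamma=0$ and $\delta_0\cdot\Gamma=-2g'$, which gives $b_0=0$. Next
take a general pencil of curves of bidegree $(2,g'+1)$ on
$\bP^1\times\bP^1$, marked at three base points. All its members are
irreducible and $\lambda\cdot\Gamma=g'$. This gives $a=0$.

Hence $\Lambda$ is $\bQ$-linearly trivial on $M_g$. For $g\geq3$ the regular
functions on $M_g$ are constant, since the boundary of its Satake
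compactification has codimension at least two. So $\Lambda$ has Iitaka
dimension $\leq0$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $Y$ be a smooth projective variety, and let $C$ be a curve of genus
$g\geq3$ which is very general with respect to $Y$. Let
$f:C\times Y\dashrightarrow X$ be a dominant rational map, where $X$ has a good
minimal model. Then either $f$ factors through $Y$, or $f$ is birationally
equivalent to $\id\times f':C\times Y\dashrightarrow C\times Y'$ for a dominant
rational map $f':Y\dashrightarrow Y'$.
\end{theorem}
\begin{proof}
We take $X$ smooth and projective, of dimension $n$. Let $k$ be as in the
introduction. The Jacobian $J(C)$ is simple and is not isogenous to an abelian
variety defined over $k$. Hence every rational map to $J(C)$, or to $C$, from
a variety defined over $k$ is constant.

There is a $k$-isomorphism from $\bC$ to the algebraic closure of $\bC(M_g)$
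which takes $C$ to the geometric generic curve. It leaves $Y$ unchanged. So we
may regard $f$ as the geometric generic fiber of a map
$\cC\times Y\dashrightarrow\cX$ over a base $B$ \'etale over $\cM_g$. In the
first two steps we assume that $f$ has finite degree $d$.

\smallskip
\emph{Step 1: the projection to $C$ factors through $f$.}
Send a general point of $X$ to the sum of the $C$-coordinates of its $d$
preimages. By Proposition \ref{nostar}, the resulting map
$X\dashrightarrow\Pic^d(C)$ is not constant. Its composition with $f$ is
constant along $Y$, so it comes from a nonconstant map $C\to\Pic^d(C)$. The
image of this map has geometric genus $\geq g$, because $J(C)$ is simple. By
the Riemann--Hurwitz formula $C$ is birational to the image. This proves the
assertion.

\smallskip
\emph{Step 2: the product structure.}
We may assume $n\geq2$. Let $S$ be a smooth projective model of the total space
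$\cC$. By Step 1 there is a smooth projective model $h:\overline{\cX}\to S$ of
$\cX$ such that $f:S\times Y\dashrightarrow\overline{\cX}$ is a map over $S$.
The general fiber of $h$ has Kodaira dimension $\geq0$, so
$\cG_m=h_*\omega^m_{\overline{\cX}/S}$ is nonzero for some $m$. Pulling back
forms embeds $\cG_m$ in $H^0(mK_Y)\otimes\cO_S$. The Pl\"ucker coordinates of
this subsheaf are sections of $(\det\cG_m)^{-1}$, so by (a) their ratios are
constant. Thus the generic fiber of $\cG_m$ contains a nonzero constant form
$\beta\in H^0(mK_Y)$.

Choose a generically finite covering $\hat Y\to Y$, smooth and projective, on
which $\beta=\vartheta^m$ for a holomorphic $(n-1)$-form $\vartheta$. Let
$F=\bC(\overline{\cX})$, and let $\sigma\neq0$ be a rational section of
$\omega_{\overline{\cX}/S}$. The subfield $\hat F=F(\vartheta/\sigma)$ of
$\bC(S\times\hat Y)$ is a cyclic extension of $F$. As a form relative to $S$,
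the form $\vartheta$ is defined over $\hat F$ and is an eigenvector of the
Galois group.

Now regard $\vartheta$ as an absolute form on $S\times\hat Y$. Take its trace
to $\hat F$, divide by the degree, and project to the eigenspace of the same
character. Traces of holomorphic forms are holomorphic. So we obtain a
holomorphic form $\vartheta'$ on $S\times\hat Y$ which is defined over $\hat F$,
is a Galois eigenvector, and agrees with $\vartheta$ on the fibers over $S$.
By the K\"unneth formula,
\[
\vartheta'-\vartheta=\sum\gamma_j\wedge\tau_j,
\]
where the $\gamma_j$ are holomorphic forms of positive degree on $S$ and the
$\tau_j$ are forms on $\hat Y$. The $\gamma_j$ restrict to zero on the curves
$C_b$, since the monodromy has no invariants in $H^1(C_b)$. Hence
$\vartheta=\vartheta'$ on $C\times\hat Y$.

It follows that the kernel of $\vartheta$ on $C\times\hat Y$, which is the
direction tangent to $C$, is the pull-back of a foliation on $X$. The general
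leaves are the curves $f(C\times\{y\})$. Let $f':Y\dashrightarrow Y'$ send $y$
to this curve, where $Y'$ is the closure of the image in the Chow variety of
$X$. Only one leaf passes through a general point. Together with Step 1, this
shows that $\id\times f'$ is constant on the general fibers of $f$. Conversely,
$f(x,y)$ is the only point of the curve $f'(y)$ over $x$. Thus $f$ is
birationally equivalent to $\id\times f'$.

\smallskip
\emph{Step 3: arbitrary dominant maps.}
Suppose that $f$ does not factor through $Y$. The $k$-points are dense in the
Grassmann bundle of $(n-1)$-planes tangent to $Y$. So there are $y\in Y(k)$ and
$\Pi\subset T_yY$, defined over $k$, such that $df$ maps $T_xC\oplus\Pi$
isomorphically onto the tangent space of $X$ for general $x$. Let $Y_1$ be a
resolution, over $k$, of a subvariety of $Y$ which is smooth at $y$ with
tangent space $\Pi$. Then $C\times Y_1\dashrightarrow X$ is dominant of finite
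degree. By Step 2 we may assume that $X=C\times Y'$ and that this map has the
form $\id\times f_1$.

The first component of $f$ is constant along $Y$, so it is the projection to
$C$. Consider the second component $C\times Y\dashrightarrow Y'$. A good
minimal model of $C\times Y'$ has rational singularities, so it has a morphism
to $C$, and the general fiber is a good minimal model of $Y'$. If the second
component did not factor through $Y$, the previous paragraph would apply to it
and show that $Y'$ dominates $C$. Then $Y_1$ would dominate $C$, which is
impossible. Hence $f=\id\times f'$.
\end{proof}

\section{Targets of general type}

Varieties of general type have good minimal models. For them, the boundedness
of pluricanonical maps turns Theorem \ref{main} into a statement on a Zariski
open set.

\begin{theorem}\label{open}
Let $g\geq3$, and let $\cY\to S$ be a smooth projective family of varieties
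over a variety $S$. There is a dense Zariski open subset of $M_g\times S$ such
that, for $([C],s)$ in it, the conclusion of Theorem \ref{main} holds for
every dominant rational map from $C\times Y_s$ to a variety of general type.
\end{theorem}
\begin{proof}
By \cite{HM,Ta,Ts} there is $r$ such that $|rK_X|$ is birational for every
smooth projective $X$ of general type and of dimension $n\leq\dim Y_s+1$. A
dominant map $f:C\times Y_s\dashrightarrow X$ is then determined, up to
birational equivalence, by the subspace
\[
f^*H^0(rK_X)\subset H^0\bigl(C\times Y_s,(\Omega^n)^{\otimes r}\bigr).
\]
Let $W_0\subset M_g\times S$ be a dense open set which carries a universal
curve and over which the spaces on the right form vector bundles.

Suppose that the theorem is false. Then one of the finitely many associated
Grassmann bundles contains an irreducible subvariety $W$, dominating $W_0$, in
which the counterexamples are dense. For every $w\in W$ the sections in the
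corresponding subspace are pointwise proportional, as this is a closed
condition. After shrinking $W$, their ratios define a family of dominant
rational maps $f_w$ to the fibers of a smooth projective family over $W$. Some
of these fibers are of general type. By the invariance of plurigenera
\cite{Si}, all of them are.

Define all the data over a countable algebraically closed field, and let
$w\in W(\bC)$ be generic over that field. Then $C_w$ is very general with
respect to $Y_w$, so Theorem \ref{main} applies to $f_w$. Its conclusion
spreads out to a dense open subset of $W$. This contradicts the density of the
counterexamples.
\end{proof}

\begin{corollary}
Let $g\geq3$ and $g'\geq2$. For $([C],[D])$ in a dense Zariski open subset of
$M_g\times M_{g'}$, every dominant rational map from $C\times D$ to a surface
of general type is birational.
\end{corollary}
\begin{proof}
Apply Theorem \ref{open} to a family of curves dominating $M_{g'}$. The map has
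the form $\id\times f'$, where $f':D\to D'$ and $D'$ has genus $\geq2$. For
general $D$, such an $f'$ is an isomorphism \cite[Theorem 1.1]{BP}.
\end{proof}

\end{document}
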